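\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textit{(\roman*)},ref=\textit{(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\title{Separating the edges of a graph by balanced\\ subdivisions and by cycles of prescribed lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subgraphs of $G$ is a \emph{separating system} if, for each ordered pair of distinct edges, some member contains the first edge and avoids the second.
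Botler and Naia conjectured that, for fixed $H$, every $n$-vertex graph is separated by $O(n)$ edges and subdivisions of~$H$.
Kontogeorgiou, Pavez-Sign\'e, Stein, Taruni and Trujillo-Negrete proved this, and asked which classes of graphs yield separating systems of linear size.

We answer their question for every class of subdivisions of $H$ whose branch paths are polynomially long: a linear bound holds if and only if the sizes of the bipartite members form an infinite sequence with bounded ratios.
In particular, every graph is separated by $O_t(n)$ edges and \emph{balanced} subdivisions of $K_t$, and by $O(n)$ edges and cycles whose lengths are powers of two.
These statements also extend the solutions, by Liu and Montgomery, of a conjecture of Thomassen and a question of Erd\H{o}s.
\end{abstract}

Let $\mathcal S$ be a family of subgraphs of a graph $G$.
We say that $\mathcal S$ \emph{isolates} an edge $e$ if $e$ lies in some member of $\mathcal S$, and the members containing $e$ have no other edge in common.
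A family that isolates every edge is a (strong) \emph{separating system} of~$G$.
Following a question of Katona, it was conjectured in~\cite{FKKLN} (for a weaker form of separation) and in~\cite{BCMP} that $O(n)$ paths suffice to separate any graph on $n$ vertices.
Letzter~\cite{Letzter} obtained the bound $O(n\log^\star n)$, and Bonamy, Botler, Dross, Naia and Skokan~\cite{BBDNS} settled the conjecture with the bound $19n$.
The constant has since been lowered to $10$~\cite{LXY} and to $7.75$~\cite{CNY}.

Given a class $\cF$ of graphs, call a subgraph of $G$ \emph{admissible} if it is a single edge or a copy of a graph in $\cF$.
An \emph{$\cF$-separating system} is a separating system formed by admissible subgraphs, and an \emph{$\cF$-cover} is a family of admissible subgraphs that covers $E(G)$.
Covers of linear size exist when $\cF$ is the class of cycles, by a theorem of Pyber~\cite{Pyber}, and when $\cF$ is the class of subdivisions of $K_t$, by a theorem of J{\o}rgensen and Pyber~\cite{JP}.
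Botler and Naia~\cite{BN} found separating systems of linear size for cycles and for subdivisions of $K_4$, and conjectured the same for the subdivisions of any fixed graph.
Kontogeorgiou, Pavez-Sign\'e, Stein, Taruni and Trujillo-Negrete~\cite{KPSTT} confirmed this conjecture and stated the general problem behind it.

\begin{question}[\cite{KPSTT}]\label{q:main}
For which classes $\cF$ does every graph on $n$ vertices have an $\cF$-separating system of size $O(n)$?
\end{question}

In all of the results above, the host graph is allowed to dictate the lengths of paths.
We show that the lengths can be prescribed in advance.
In a subdivision of $H$, the paths that replace the edges of $H$ are called \emph{branch paths}, and the subdivision is \emph{balanced} if they all have the same length.
It was shown in~\cite{KPSTT} that, in a $3$-connected host graph, all branch paths but one can be given the same length.
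We remove both the exception and the hypothesis on connectivity.

\begin{theorem}\label{thm:balanced}
For every $t\ge2$, every graph on $n$ vertices has a separating system consisting of $O_t(n)$ edges and balanced subdivisions of $K_t$.
Moreover, the length of every branch path can be required to be a power of two.
\end{theorem}

A set of positive integers has \emph{bounded ratios} if it is infinite and the ratio between consecutive elements is bounded.
For cycles we obtain a complete answer to Question~\ref{q:main}.

\begin{theorem}\label{thm:cycles}
Let $\cL$ be a set of integers, each at least $3$.
Every graph on $n$ vertices has a separating system consisting of $O(n)$ edges and cycles with lengths in $\cL$ if and only if the set of even elements of $\cL$ has bounded ratios.
\end{theorem}

Both theorems are special cases of our main result (see Section~\ref{sec:cor}).
Let $H$ be a graph with at least one edge and no isolated vertices.
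A class $\cF$ of subdivisions of $H$ is \emph{stretched} if there is $c>0$ such that each branch path of each $F\in\cF$ has length at least $c\cdot e(F)^c$.

\begin{theorem}\label{thm:main}
For every stretched class $\cF$ of subdivisions of $H$, the following are equivalent.
\begin{enumerate}
\item\label{i:sep} Every graph on $n$ vertices has an $\cF$-separating system of size $O(n)$.
\item\label{i:cov} Every graph on $n$ vertices has an $\cF$-cover of size $O(n)$.
\item\label{i:rat} The set $\{e(F): F\in\cF\text{ is bipartite}\}$ has bounded ratios.
\end{enumerate}
\end{theorem}

Thus complete bipartite graphs are the only obstruction, and it is enough to prescribe one subdivision for each order of magnitude.
To our knowledge, the covering versions of Theorems~\ref{thm:balanced} and~\ref{thm:cycles} are new as well.

Finding even one subgraph of the required kind was a long-standing problem.
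In 1984, Thomassen conjectured that large average degree forces a balanced subdivision of $K_t$, and Erd\H{o}s asked whether it forces a cycle whose length is a power of two.
Liu and Montgomery~\cite{LM} proved both statements.
Since a graph with more than $Cn$ edges cannot be covered by $Cn$ single edges, Theorems~\ref{thm:balanced} and~\ref{thm:cycles} imply these two results, and our proof does not rely on them.

\heading{Arbitrary lengths versus prescribed lengths.}
In~\cite{BN}, the members of the system arise by rerouting a long cycle through its chords.
In~\cite{KPSTT}, several disjoint clique subdivisions are set aside, and Menger's theorem joins them to the cycles of a separating system.
We borrow both devices from~\cite{KPSTT}, but they give no control over lengths.
The \emph{adjusters} of Liu and Montgomery~\cite{LM}, which change the length of a path by exactly two, do give such control.
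However, they are found in one well-chosen subgraph, whereas we must reach all but $O(n)$ edges.

We reduce the problem to expanders.
There we build structures called \emph{frames}, which complete a given set of paths to a prescribed subdivision (Section~\ref{sec:frames}).
Our adjusters come from pairing up single edges that are well attached to a shallow clique minor.
This approach fails only if deleting a few vertices leaves many small sets with bounded neighborhoods.
In that case many of these sets look exactly alike, and we use each of them to help separate the others.

\heading{Sublinear expansion.}
We write $|G|$ for the order of $G$.
The \emph{neighbors} of a vertex set $X$ are the vertices outside $X$ adjacent to some vertex of $X$, and they form the set $N(X)$.
Logarithms are natural.
Put
\[
\eps=10^{-4},\qquad \varphi(x)=1+\eps-\frac{\eps}{\log(x+2)},\qquad \psi(x)=x\varphi(x).
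\]
For $x\ge1$, the function $\varphi$ is increasing and lies between $1$ and $1+\eps$.
Hence $\psi(n)-\psi(n-x)\ge x\varphi(n)\ge x$ for $1\le x\le n$.
We call $G$ an \emph{expander} if
\begin{equation}\label{eq:exp}
|N(X)|\ge \frac{\eps|X|}{16\log^2(2|X|+2)}\qquad\text{whenever } |X|\le |G|/2.
\end{equation}
This is a variant of a notion of Koml\'os and Szemer\'edi~\cite{KS}, and the next lemma is a variant of a decomposition of Buci\'c and Montgomery~\cite{BM}.

\begin{lemma}\label{lem:dec}
Every graph $G$ is the union of induced subgraphs $G_1,\dots,G_r$ that are expanders and satisfy $\sum_i\psi(|G_i|)\le\psi(|G|)$.
In particular, $\sum_i|G_i|\le(1+\eps)|G|$.
\end{lemma}

\begin{proof}
We use induction on $n=|G|$.
Suppose that $X$ violates~\eqref{eq:exp}, and put $x=|X|$ and $b=|N(X)|\le x/2$.
We have $\varphi(2x)-\varphi(3x/2)\ge \eps\log(8/7)/\log^2(2x+2)\ge 2b/x$, so
\[
\psi(x+b)\le x\varphi(3x/2)+2b\le x\varphi(n)\le\psi(n)-\psi(n-x).
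\]
Now apply the induction hypothesis to $G[X\cup N(X)]$ and to $G-X$.
\end{proof}

Whenever we consider an expander $G$ of order $n$, we set
\[
L=\lceil\log n\rceil\qquad\text{and}\qquad\lambda=L^6.
\]
If $n$ is large, then
\begin{equation}\label{eq:weak}
|N(X)|\ge 2|X|/L^3\qquad\text{whenever } |X|\le n/2.
\end{equation}
Note also that a non-empty set that grows by a factor of $1+1/(2L^3)$ at each step has more than $n/2$ elements after at most $3L^4$ steps.
We say that $U\subseteq V(G)$ is \emph{closed} if every $X\subseteq V(G)\setminus U$ with $|X|\le n/2$ has at least $|X|/L^3$ neighbors outside~$U$.
In this case $G-U$ has diameter at most $6L^4$.

\begin{lemma}\label{lem:closed}
In an expander of sufficiently large order $n$, every set $W$ of at most $n/L^7$ vertices is contained in a closed set of size at most $2L^3|W|$.
\end{lemma}

\begin{proof}
Let $X_0$ be a largest subset of $V(G)\setminus W$ that has size at most $n/2$ and at most $|X_0|/L^3$ neighbors outside $W$.
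By~\eqref{eq:weak}, $|X_0|\le L^3|W|$.
Put $U=W\cup X_0$, and suppose that $X$ shows that $U$ is not closed.
Again by~\eqref{eq:weak}, $|X|\le L^3|U|\le 2n/L$.
Then $X_0\cup X$ contradicts the choice of~$X_0$.
\end{proof}

\section{Building prescribed subdivisions}\label{sec:frames}

From now on $H$ is fixed, and we put
\[
h=e(H),\qquad p=2h+1,\qquad k=8p.
\]
Thus $H$ has at most $2h$ vertices and maximum degree at most $h$.
In this section, $G$ is an expander of sufficiently large order~$n$.

\heading{Ports.}
A \emph{port} is a tree in $G$ of diameter less than $\lambda$, properly colored with $0$ and~$1$.
Consider a family of disjoint, pairwise adjacent ports, and fix one edge, called a \emph{link}, between each two of them.
A link is \emph{even} if its ends have different colors, and \emph{odd} otherwise.
A triple of ports is \emph{odd} if an odd number of its three links are odd.
This does not depend on the chosen colorings.

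The family is a \emph{port system} if all links are even or there are $6h$ disjoint odd triples.
Any family as above becomes a port system after recoloring and discarding at most $18h$ ports.
Indeed, if there are not $6h$ disjoint odd triples, we discard a maximal set of disjoint odd triples and recolor so that all links at one remaining port are even.
Then all links are even.

Fix a port system.
A \emph{cell} is either a port or a single vertex that lies in no port, so the cells partition $V(G)$.
We use the following subgraphs.
\begin{itemize}
\item A \emph{leg} is a path of length between $1$ and $\lambda$ whose last vertex lies in a port and whose other vertices lie in no port.
Its \emph{type} is its length plus the color of its last vertex, modulo~$2$.
\item A \emph{spider} at $v$ is a set of legs that start at $v$, share no other vertex, and end in distinct ports.
\item A \emph{double spider} is an edge $xy$ together with vertex-disjoint spiders at $x$ and at $y$, each with $p$ legs, that end in $2p$ distinct ports.
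\item A \emph{handle} is a path whose ends lie in two distinct ports and which has no other vertex in these two ports (it may pass through other ports).
It is \emph{even} if the sum of its length and the colors of its ends is even, and \emph{odd} otherwise.
\end{itemize}
The \emph{support} of a handle or of a double spider consists of its vertices and of the ports in which it ends.
Two legs of the same type in a spider form an even handle.

\begin{lemma}\label{lem:frames}
Let $\Lambda\ge\lambda^3$ be an integer.
Suppose that $G$ has a port system with at least $7h\Lambda$ ports, and $\lambda^2$ double spiders with disjoint supports.
Then there are six disjoint vertex sets, called \emph{frames}, that are unions of at most $7h\Lambda$ cells in total, such that each frame $\Phi$ has the following property.

Let $F$ be a bipartite subdivision of $H$ with branch paths of lengths $\ell_1,\dots,\ell_h$.
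Let $\cA_1,\dots,\cA_h$ be disjoint sets of handles, whose supports are disjoint from one another and from $\Phi$.
Suppose that each $\cA_i$ contains an even number of odd handles, and that its total length $a_i$ satisfies
\[
\lambda^3+2\lambda|\cA_i|\le \ell_i-a_i\le\Lambda .
\]
Then some copy of $F$ contains all these handles and lies in the union of $\Phi$ and their supports.
\end{lemma}

\begin{proof}
If there are $6h$ disjoint odd triples, we give $h$ of them to each frame and discard the double spiders whose supports meet them.
Each frame also receives the supports of $3h+14h\lambda$ double spiders, $28h\lambda$ \emph{auxiliary} ports and $h\Lambda$ \emph{spare} ports.
This takes $6h\Lambda+O(\lambda^2)\le7h\Lambda$ cells.
Now fix a frame, the graph $F$ and the handles.
In each double spider we keep $h+1$ legs of a common type at $x$, and $h+1$ legs of a common type at $y$, and we call these the types of $x$ and~$y$.

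\step{Branch vertices and parity.}
A \emph{switch} is either an odd triple, or an odd handle of length at most $2\lambda+1$ whose two ports have an even link.
A path that passes from one port of a switch to another can use their link, or else go through the third port or the handle.
The two options differ in length by an odd number, which is at most $4\lambda$.

If the frame has odd triples, we give one switch to each edge of $H$, and take the branch vertices from distinct members of the first $3h$ double spiders.
Otherwise all links are even.
If $x$ and $y$ have equal types in at least $h$ of these $3h$ double spiders, then each of those contains an odd handle through $xy$.
We again give one switch to each edge of $H$, and take the branch vertices from the other $2h$ double spiders.
In the remaining case, at least $2h$ double spiders offer both types.
We then use no switches, and choose each branch vertex so that its type equals its color in a proper $2$-coloring of~$F$.

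\step{Routes.}
We build the branch paths separately.
The $i$th one receives a leg at each of its two branch vertices, $\Lambda$ spare ports and $14\lambda$ \emph{gadgets}.
A gadget consists of two auxiliary ports $S$ and $T$, and the edge $xy$ of a double spider with two legs at $x$ and two legs at~$y$.
It is crossed \emph{via $x$} by going from $S$ to the port of the first leg at $x$, then along both legs at $x$, and then to~$T$.
Crossing via $y$ is defined in the same way.
We always move between ports along links, and inside a port along the unique path of the tree.

For $1\le j\le\Lambda$, consider the path that starts with the leg at the first branch vertex.
It then runs, in a fixed order, through the gadgets, the first $j$ spare ports, the handles in $\cA_i$ and the switch (if there is one).
It ends with the leg at the second branch vertex.

The vertices at which this path enters and leaves a gadget are fixed.
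For a given gadget, let $\alpha_x$ and $\alpha_y$ be the lengths of the routes from its entry vertex to $x$ and to $y$, and let $\beta_x$ and $\beta_y$ be the lengths of the routes from $x$ and $y$ to its exit vertex.
Since $0<\alpha_x,\alpha_y<3\lambda$, the difference $\delta=\alpha_y-\alpha_x$ takes fewer than $6\lambda$ values.
Hence there are $4\lambda$ disjoint pairs of gadgets with equal~$\delta$.
In each pair we cross the first gadget via $x$ and the second via $y$.
Unpaired gadgets are crossed via~$x$.

If there is a switch, we set it, for each $j$, so that the length $r_j$ of the path has the parity of $\ell_i$.
If there is none, then all links and all gadget crossings are even, and $\cA_i$ has an even number of odd handles.
So $r_j$ is congruent to the sum of the types of the two branch vertices, and again $r_j\equiv\ell_i\pmod 2$.

\step{Adjusting the length.}
We have
\[
r_1\le a_i+2\lambda|\cA_i|+O(\lambda^2)\le\ell_i\le a_i+\Lambda\le r_\Lambda .
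\]
Inserting a spare port adds one link and affects the path inside three ports, and it may flip the switch.
Thus $r_{j+1}-r_j\le7\lambda$, and for some $j$ the difference $\ell_i-r_j$ is an even number between $0$ and $7\lambda$.

Consider a pair of gadgets.
In the first one, we may go to $y$, follow the edge $yx$, and leave from $x$.
This replaces $\alpha_x+\beta_x$ by $\alpha_y+1+\beta_x$, a change of $1+\delta$.
In the second one, we may go to $x$, follow $xy$, and leave from $y$.
This replaces $\alpha_y+\beta_y$ by $\alpha_x+1+\beta_y$, a change of $1-\delta$.
The two changes together add exactly $2$ to the length.
Making them in $(\ell_i-r_j)/2$ pairs gives a branch path of length~$\ell_i$.
\end{proof}

\section{$\cF$-separating systems}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}.
Besides Menger's theorem and its formulation for flows, we use the following three results.

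\begin{theorem}[\cite{BBDNS}]\label{thm:paths}
Every graph on $n$ vertices has a separating system of at most $19n$ paths.
\end{theorem}

\begin{theorem}[\cite{BN}]\label{thm:BN}
Every graph on $n$ vertices has a separating system of at most $41n$ edges and cycles.
\end{theorem}

\begin{theorem}[Plotkin, Rao and Smith~\cite{PRS}]\label{thm:PRS}
Let $l$ and $q$ be positive integers.
Every graph on $n\ge2$ vertices contains either $q$ disjoint, pairwise adjacent trees of diameter $O(l\log n)$, or a set of $O(n/l+lq^2\log n)$ vertices whose removal leaves components of order at most $2n/3$.
The implied constants are absolute.
\end{theorem}

Let $\cF$ be a stretched class that satisfies~\ref{i:rat}.
Then there is a positive integer $K$ such that, for every real $m\ge K$, some bipartite $F_m\in\cF$ satisfies
\[
m\le e(F_m)\le Km,\qquad\text{and all branch paths of $F_m$ have length at least } m^{1/K}.
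\]
Constants, implied constants and the word ``large'' refer to quantities that depend only on $H$ and $K$ (and on $a$ or $b$ in the lemmas that have such a parameter).
We denote by $s(G)$ the minimum size of an $\cF$-separating system of~$G$.
Note that $s(G_1\cup G_2)\le s(G_1)+s(G_2)$.

The proof has four parts.
We first isolate the edges at most vertices of large degree.
We then show how to find short legs, and use them to isolate most of the remaining edges.
These two middle steps need an additional hypothesis, and the last step deals with the expanders in which it fails.

\heading{Vertices of large degree.}
Here the ports are large trees that dominate almost all vertices of large degree.

\begin{lemma}\label{lem:dense}
There is a constant $b$ for which the following holds.
In every expander $G$ of large order $n$, some $O(n)$ admissible subgraphs isolate all edges, except for at most $L^bn$ edges and the edges inside a set of at most $n/50$ vertices.
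\end{lemma}

\begin{proof}
Call a vertex \emph{high} if its degree is at least $L^{60}$.
At most $L^{60}n$ edges have an end that is not high, so we may assume that there are at least $n/50$ high vertices.
Put $\Lambda=\lambda^4$ and $t=8h\Lambda$.

\step{Finding frames.}
Choose disjoint sets $T_1,\dots,T_{2t}$ at random, treating vertices independently, so that each vertex lies in each $T_i$ with probability $3L^{-59}$.
Let $T$ be their union.
A given high vertex has no neighbor in a given $T_i$ with probability at most $n^{-3}$.
By the union bound and Markov's inequality, we may assume that every high vertex has a neighbor in every $T_i$, and that $|T|\le12tL^{-59}n=O(n/L^{35})$.

We construct disjoint trees $Z_1,\dots,Z_t$, in this order, with $|Z_i\cup T_i|\le\lambda|T_i|$.
By Lemma~\ref{lem:closed}, there is a closed set $U_i$ of size at most $2L^3\lambda|T|$ that contains $T\cup Z_1\cup\dots\cup Z_{i-1}$.
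Take a breadth-first search tree of $G-U_i$.
Attach to it, as leaves, those vertices of $T_i$ that have a neighbor outside $U_i$, and let $Z_i$ be the union of the paths from these leaves to the root.
Then $Z_i$ has diameter at most $12L^4+2$, and every high vertex outside $U_i$ has a neighbor in~$Z_i$.

The union of all the sets $U_i$ and $Z_i$ has $O(tL^3\lambda|T|)=o(n)$ vertices.
Let $V^*$ be the set of high vertices outside this union.
Each of them is adjacent to every $Z_i$.
We move one vertex from $V^*$ to each $Z_i$ as a new leaf, which makes the trees pairwise adjacent, and we turn these trees into a port system.
The set $V^*$ still contains all but at most $n/100$ high vertices.

For $i>t$, the set $T_i$ avoids the ports and contains a vertex $y$ with at least $|V^*|/|T|\ge\lambda^3$ neighbors in $V^*$.
We can therefore choose greedily $\lambda^2$ double spiders with disjoint supports.
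Each uses such a vertex $y$, a neighbor $x\in V^*$ with legs of length one, and legs of length two from $y$ through $V^*$.
Lemma~\ref{lem:frames} now gives six frames.
We form disjoint sets $\Gamma_1,\Gamma_2,\Gamma_3$, each consisting of two frames and $8(h+1)$ further ports.

\step{Fixing parities.}
For each $v\in V^*$, fix a leg of length one to each of these $24(h+1)$ ports, and let the \emph{label} of $v$ be the vector of their types.
All vertices outside $V^*$ receive one additional label.
Given $i\in\{1,2,3\}$, a label $c$ occurring in $V^*$, and any label $c'$, let $B$ be the graph formed by the edges of $G-\Gamma_i$ whose ends have labels $c$ and $c'$.
There are $O(1)$ such graphs, and they cover all edges that meet $V^*$.
So it suffices to deal with one of them.

Call a path of $B$ \emph{tidy} if it has positive even length and both of its ends have label $c$.
Among the further ports in $\Gamma_i$, choose $4(h+1)$ at which the entries of $c$ agree.
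A tidy path extends to an even handle between any two of these ports.

Let $\rho$ be the length of a longest path in $B$, and put $m=\rho/(7hK)$.
Since $B$ is $\rho$-degenerate, it has at most $\rho n$ edges.
If $m<\lambda^{4K}$, we count them among the exceptional edges, and for this it suffices to take $b=24K+61$.
Otherwise let $F=F_m$.
Its branch paths have lengths $\ell_1\ge\dots\ge\ell_h\ge\lambda^4$, where $m/h\le\ell_1\le\rho/(7h)$.

\step{Completing paths.}
A longest path of $B$ contains $6h$ disjoint subpaths, each of length at least $\rho/(7h)$ and starting at a vertex with label $c$.
We divide them into three groups of $2h$, with vertex sets $R_1,R_2,R_3$.
Every edge of $B$ lies in some $B-R_j$, and we apply Theorem~\ref{thm:paths} to each of these three graphs.
Every resulting path has length at most $\rho$.
It thus decomposes into at most two single edges, which we add to our family, and $O(1)$ tidy paths of length at most $m/(2h)$.

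Let $P\subseteq B-R_j$ be one of these tidy paths.
Take tidy initial segments $P_1,\dots,P_h$ of $h$ of the subpaths in the $j$th group, and extend $P,P_1,\dots,P_h$ to even handles using $2(h+1)$ of the chosen ports.
Put the handle of $P_r$ in $\cA_r$ for each $r$, and also put the handle of $P$ in $\cA_1$.
We can choose the lengths of the segments so that $\ell_r-a_r\in\{2\lambda^3,2\lambda^3+1\}$ for every $r$.
Then the first frame of $\Gamma_i$ gives a copy of $F$ that contains~$P$.

We repeat this with the other $h$ subpaths, the other $2(h+1)$ ports and the second frame.
The common edges of the two copies are exactly those of~$P$.
Replacing each tidy path $P$ by these two copies, we isolate all edges of $B$ with $O(n)$ admissible subgraphs.
\end{proof}

\heading{Short legs.}
Let $U$ be a closed set in an expander $G$ of order $n$.
A \emph{pocket} of $U$ is a non-empty set $X\subseteq V(G)\setminus U$ such that $G[X]$ is connected, $|X|\le n/2$, and $X$ has fewer than $k$ neighbors outside $U$.
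Since $U$ is closed, every pocket has fewer than $kL^3$ vertices.
A vertex is \emph{free} if it lies neither in $U$ nor in a pocket of $U$.
We say that $G$ is \emph{$A$-robust} if, for every closed set $U$ with $|U|\le L^A$, at most $n/100$ vertices lie in pockets of~$U$.

\begin{lemma}\label{lem:legs}
Let $a\ge5$ be an integer, and let $G$ be a $(2a+22)$-robust expander of large order $n$.
Then $G$ has a port system with at least $L^a$ ports that has the following property.
For every union $W$ of at most $L^a$ cells, there is a closed set $U$, containing $W$ and all ports, such that
\begin{enumerate}[label=\textit{(\alph*)},ref=\textit{(\alph*)}]
\item\label{i:many} at least $0.98n$ vertices are free; and
\item\label{i:legs} if $Y\subseteq V(G)\setminus U$, the vertices $v_1,\dots,v_j\in Y$ are free (and not necessarily distinct), and $j+|Y|\le k/2$, then there are legs of length less than $\lambda$ from $v_1,\dots,v_j$ to distinct ports which, apart from their first vertices, are disjoint and avoid $W\cup Y$.
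\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:PRS} with $l=L^4$ and $q=L^{a+6}$.
In the second outcome, some union of components has between $n/7$ and $n/2$ vertices and only $O(n/L^4)$ neighbors, contrary to~\eqref{eq:weak}.
So there are $q$ disjoint, pairwise adjacent trees of diameter less than $\lambda$.
After pruning, each has at most $q\lambda$ vertices.
Hence, for some $\tau$, at least $L^{a+5}$ of them have order between $\tau$ and $2\tau$.
These give a port system with at least $L^{a+4}$ ports.
Given $W$, Lemma~\ref{lem:closed} yields a closed set $U$ of size at most $L^{2a+22}$ that contains $W$ and all ports.
Then~\ref{i:many} holds because $G$ is robust.

For~\ref{i:legs}, we form a network on the vertices that lie neither in $W$ nor in a port.
Each such vertex $v\notin Y$ becomes an arc $v^-v^+$ of capacity one.
Each $v\in Y$ becomes a single node $v^+$, which receives from the source an arc whose capacity is the multiplicity of $v$ in $v_1,\dots,v_j$.
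Each port outside $W$ becomes a node with an arc of capacity one to the sink.
Finally, there are \emph{edge arcs} of infinite capacity from $u^+$ to $v^-$ whenever $uv\in E(G)$, and from $u^+$ to the node of each port adjacent to~$u$.

We show that for each $i\le j$ there is a flow, formed by $i$ paths, that uses at most $6iL^4$ edge arcs.
The case $i=j$ gives the desired legs.
Take such a flow for some $i<j$.
It suffices to find an augmenting walk that traverses at most $6L^4$ edge arcs forwards.

Let $R_r$ be the set of vertices $v\notin U$ for which $v^+$ can be reached from the source in the residual network, traversing at most $r$ edge arcs forwards.
As $i<j$, the set $R_0$ contains a free vertex.
Suppose that $|R_r|\le n/2$.
The component of $G[R_r]$ containing this free vertex is not a pocket, so $R_r$ has at least $\max\{k,|R_r|/L^3\}$ neighbors outside $U$.
Let $u\notin Y$ be one of them, so that $u^-$ is reached with one more edge arc.
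If $u$ lies on no path of the flow, then $u\in R_{r+1}$.
Otherwise we can walk backwards from $u^-$ and reach $v^+$ for every earlier vertex $v$ of that path.
Hence at most $i+|Y|\le k/2$ of these neighbors are missing from $R_{r+1}$, and
\[
|R_{r+1}|\ge\bigl(1+1/(2L^3)\bigr)|R_r|.
\]
It follows that $|R_{3L^4}|>n/2$.

Let $W'$ consist of $W$, $Y$, the paths of the flow, and the ports in which they end.
Then $|W'|\le3\tau L^a$, while the ports outside $W'$ contain at least $\tau L^{a+4}/2\ge L^3|W'|$ vertices.
By~\eqref{eq:weak}, the balls around the union of these ports in $G-W'$ grow by a factor of at least $1+1/L^3$ until they have more than $n/2$ vertices.
So some vertex of $R_{3L^4}$ is within distance $3L^4$ of these ports in $G-W'$.
A shortest path from it to these ports completes the augmenting walk.
\end{proof}

\heading{Sparse sets of edges.}
We now place each edge in two handles, and gather many handles in each subdivision.

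\begin{lemma}\label{lem:sparse}
For every positive integer $b$ there is a positive integer $A$ for which the following holds.
Let $G$ be an $A$-robust expander of large order $n$, and let $E'$ be a set of at most $L^bn$ edges.
Then some $O(n)$ admissible subgraphs isolate all edges of $E'$, except for those inside a set of at most $n/20$ vertices.
\end{lemma}

\begin{proof}
Put
\[
D=L^{b+1},\qquad m=(\lambda^3+24\lambda D)^K,\qquad \Lambda=Km,\qquad M=100\lambda D^2 .
\]
The branch paths of $F=F_m$ have lengths between $\lambda^3+24\lambda D$ and $\Lambda$.
Choose a constant integer $a$ with $L^a\ge\lambda^4+7h\Lambda+8\lambda M$, let $A=2a+22$, and take the port system of Lemma~\ref{lem:legs}.

\step{Finding frames.}
We choose $\lambda^2$ double spiders one at a time.
Let $W$ be the union of the supports found so far, and let $U$ be given by Lemma~\ref{lem:legs}.
Every free vertex has at least $k$ neighbors outside $U$, so some $y\notin U$ has $p+1$ free neighbors $x,v_1,\dots,v_p$.
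Apply~\ref{i:legs} with $Y=\{y,x,v_1,\dots,v_p\}$, asking for $p$ legs from $x$ and one from each $v_i$.
Adding the edges $yx,yv_1,\dots,yv_p$ gives the next double spider.
Lemma~\ref{lem:frames} then yields frames $\Phi_1,\dots,\Phi_6$.

\step{Spreading out spiders.}
Call a vertex \emph{low} if it meets at most $D$ edges of $E'$.
All but at most $2n/L$ vertices are low.
Let $V^*$ be a largest set of low vertices for which we can choose a spider with seven legs at each $v\in V^*$, so that the spiders avoid the frames and each cell meets at most $\lceil n/M\rceil$ of them.
Each spider meets at most $8\lambda$ cells, so at most $8\lambda M$ cells attain this bound.
Apply Lemma~\ref{lem:legs} to the union $W$ of these cells and the frames.
By~\ref{i:legs} and the maximality of $V^*$, every free low vertex is in $V^*$.
Thus $|V(G)\setminus V^*|\le n/20$, and it remains to isolate the edges of $E'$ that meet~$V^*$.

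\step{Two handles for each edge.}
Write each such edge as $e=vw$ with $v\in V^*$, and call $w$ its \emph{center}.
If at most two edges have center $w$, we take them as single edges.
Otherwise we order the edges with center $w$ cyclically, and let $v'w$ and $v''w$ be the successor and the predecessor of~$e$.

From each of the spiders at $v$, $v'$ and $v''$, discard the legs that contain one of the other two of these vertices or meet the cell of $w$.
At least four legs remain in each spider, so none of $v,v',v''$ can be cut off from the ports by three other cells.
By Menger's theorem, the union of the remaining legs contains two paths from $v$, one from $v'$ and one from $v''$, which end in four distinct ports and share no cell other than~$v$.
These paths extend $vwv'$ and $vwv''$ to handles $P_e$ and $P'_e$ of length at most $22\lambda$, whose supports meet exactly in $\{v,w\}$.

Let $S_e$ be the set of cells met by the four paths, and let $S_e^+$ consist of $S_e$ and the cell of $w$.
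We have $|S_e^+|\le22\lambda$.
Each spider is used for at most $3D$ edges.
Hence, for every $e$, the number of edges $f$ with $S_f\cap S_e^+\ne\emptyset$ is at most
\begin{equation}\label{eq:load}
22\lambda\cdot3D\lceil n/M\rceil\le n/D .
\end{equation}

\step{Batches.}
We treat the edges whose centers avoid $\Phi_1\cup\Phi_2$.
The other centers avoid $\Phi_3\cup\Phi_4$, and their edges are treated in the same way.

Define a digraph on these edges, with an arc from $e$ to $f\ne e$ if they have the same center or $S_f\cap S_e^+\ne\emptyset$.
All out-degrees are at most $2n$, so the underlying graph is $4n$-degenerate and has a proper coloring with $4n+1$ colors.
Splitting the color classes, we obtain a partition into $O(n)$ independent sets of size at most $D$, which we call \emph{first batches}.

Define a second digraph, with an arc from $e$ to $f\ne e$ if they have the same center or $S_f\cap S_g^+\ne\emptyset$ for some $g$ in the first batch of $e$.
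By~\eqref{eq:load}, its out-degrees are again at most $2n$.
In the same way we obtain a partition into $O(n)$ \emph{second batches} of size at most $D$.
Distinct edges in a batch of either kind have handles with disjoint supports.

To a first batch we associate the handles $P_e$ of its edges, and to a second batch the handles $P'_e$.
By removing at most one edge from each batch, and taking it as a single edge, we make the number of odd handles even.
Now apply Lemma~\ref{lem:frames}, with these handles as $\cA_1$ and with $\cA_2,\dots,\cA_h$ empty.
We use $\Phi_1$ for first batches and $\Phi_2$ for second batches, and obtain one copy of $F$ for each batch.

Let $e=vw$ be an edge that remains in both of its batches, and let $F'$ and $F''$ be the copies for its first and second batch.
The copy $F'$ avoids $\Phi_2$, and it avoids the cells in $S_f$ for all $f\ne e$ in the second batch of $e$.
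It meets the support of $P'_e$ only in $v$ and $w$.
Every edge of $F''$ other than $e$ has an end in $\Phi_2$, in a cell of such a set $S_f$, or in the support of $P'_e$ minus $\{v,w\}$.
So $e$ is the only common edge of $F'$ and~$F''$.
\end{proof}

Combining Lemmas~\ref{lem:dense} and~\ref{lem:sparse}, we obtain constants $A$ and $C_1$ such that every $A$-robust expander $G$ of large order has a vertex set $Z$ with
\begin{equation}\label{eq:robust}
|Z|\le|G|/10\qquad\text{and}\qquad s(G)\le C_1|G|+s(G[Z]).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly \ref{i:sep} implies \ref{i:cov}.
Suppose that \ref{i:cov} holds with the bound $Cn$, and let $m>2C$.
Some member of an optimal cover of $K_{m,m}$ has at least $m/(2C)>1$ edges.
It is a copy of a bipartite $F\in\cF$, and $e(F)\le|F|+h\le2m+h$.
As this holds for every large $m$, we obtain~\ref{i:rat}.

Now assume \ref{i:rat}.
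We claim that $s(G)\le C\psi(|G|)$ for every graph $G$, where $C$ is chosen larger than all other constants.
No implied constant below depends on~$C$.
Let $G$ be a counterexample of minimum order $n$.
Since $s(G)\le n^2/2$, we have $n>2C$, so $n$ is large.
By Lemma~\ref{lem:dec}, $G$ is an expander.
It is not $A$-robust, for otherwise~\eqref{eq:robust} gives $s(G)\le C_1n+(1+\eps)Cn/10\le Cn$.
So there is a closed set $U$ with $|U|\le L^A$ whose pockets cover more than $n/100$ vertices.

We shall find a non-empty set $Y$ such that all edges meeting $Y$ can be isolated by at most $C|Y|$ admissible subgraphs.
This gives the contradiction
\[
s(G)\le C\psi(n-|Y|)+C|Y|\le C\psi(n).
\]

\heading{Many identical pockets.}
A pocket $X$ containing a given vertex can be explored from that vertex as follows.
Repeatedly take the first untested vertex outside $U$ that is adjacent to the part of $X$ found so far, and test whether it is in $X$.
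The answers determine $X$.
There are at most $kL^3+k$ of them, and fewer than $k$ are negative.
Hence each vertex lies in $L^{O(1)}$ pockets (this count is standard, see~\cite{FV}), and there are $n/L^{O(1)}$ pairwise disjoint pockets~$X_i$.

Let $Y_i$ be a minimal non-empty subset of $X_i$ that has at most six neighbors in $X_i$, and let $Q_i$ consist of $Y_i$ and these neighbors.
Then $Y_i$ has at most $k+6$ neighbors outside $U$.
We keep at least $n^{3/4}$ indices for which $|Y_i|$ has a common value~$y<kL^3$.
The union of $L^A$ of these sets has at most $(k+7)L^A$ neighbors, so~\eqref{eq:exp} gives $y=O(\log^2L)$.

Let $F=F_m$ with $m=K+h(2y+20)$, so that $F$ has a branch path of length at least $2y+20$.
Put $\sigma=|F|+1=O(y)$.
A vertex of $Y_i$ is \emph{special} if it has at least $\sigma$ neighbors in $U$.
For each special vertex we \emph{record} $\sigma$ of these neighbors, and for every other vertex of $Y_i$ we record all of its neighbors in~$U$.

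Number the vertices of $Q_i$, starting with those of $Y_i$.
The number of possibilities for the numbered graph $G[Q_i]$, together with the recorded sets, is at most
\[
2^{O(y^2)}(L^A+1)^{\sigma y}=n^{o(1)}.
\]
So these data agree for all $i$ in some set $I$ of at least $n^{2/3}$ indices.
(A similar use of the pigeonhole principle appears in~\cite{LM}.)
Let $Y=\bigcup_{i\in I}Y_i$.

\heading{Edges that avoid $U$.}
Fix $i\in I$.
Fewer than $ky$ edges join $Y_i$ to vertices outside $Q_i\cup U$, and we take them as single edges.
We claim that $O(y)$ admissible subgraphs isolate the edges of $G[Q_i]$.

\step{Case 1.}
Suppose that $Y_i$ has at most three special vertices.
Consider the non-special vertices in $\sigma y$ of the sets $Y_j$ with $j\in I$.
There are between $\sigma y(y-3)$ and $\sigma y^2$ of them.
They have at most $\sigma y$ neighbors in $U$, because the recorded sets agree, and at most $\sigma y(k+9)$ other neighbors.
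By~\eqref{eq:exp},
\[
\eps(y-3)\le16(k+10)\log^2(2\sigma y^2+2).
\]
Thus $y=O(1)$, and single edges suffice.

\step{Case 2.}
Suppose that $Y_i$ has at least four special vertices.
We first show how to extend a path $P$ of $G[Q_i]$ between distinct special vertices $w$ and $w'$ to a copy of~$F$.
Take the corresponding path in another set $Q_j$ with $j\in I$, and join $w'$ to its counterpart through a recorded neighbor $z$ of $w'$.
This gives a path of even length at most $2y+12$ from $w$ to its counterpart, which we use as a subpath of the longest branch path of $F$.
Its ends lie in the same color class of~$F$.
The counterparts of $w$ are all adjacent to the at least $\sigma-1$ recorded neighbors of $w$ other than $z$, and we embed the rest of $F$ in this complete bipartite graph.
Apart from $P$, the resulting copy has only edges from $w$ or $w'$ to $U$, and edges that meet other sets $Q_j$.
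It needs at most $\sigma$ of these other sets, and we may choose them freely.

Apply Theorem~\ref{thm:BN} to $G[Q_i]$, and replace each cycle of length less than ten by its edges.
Let $J$ be one of the remaining cycles, so $J$ has at least four vertices in $Y_i$.
We claim that $G[Q_i]$ has four disjoint paths from $V(J)$ to the special vertices.
Otherwise, by Menger's theorem, there is a set $S$ of at most three vertices such that two components of $G[Q_i]-S$ meet $Y_i$.
One of the two contains at most three vertices of $Q_i\setminus Y_i$.
Its intersection with $Y_i$ has at most six neighbors in $X_i$, contrary to the minimality of~$Y_i$.

Choose the four paths to meet $J$ only in their first vertices, and divide them into two pairs.
Each pair, together with either arc of $J$ between its first vertices, forms a path between special vertices.
Extend the four resulting paths to copies of $F$, using different sets $Q_j$ for different copies.
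Every edge of $J$ lies in one copy for each pair, and all common edges of these two copies lie in $J$.
So we may replace $J$ by these four copies of $F$.
Doing this for every $J$ proves the claim.

In total, $O(|Y|)$ admissible subgraphs isolate the edges that meet $Y$ and avoid~$U$.

\heading{Edges between $Y$ and $U$.}
Let $d_0$ be a large constant.
We divide the vertices of $Y$ according to their number $d$ of neighbors in~$U$.
If $d\le d_0$, we take the $d$ edges as single edges.
If $d_0<d\le\sqrt L$, we form \emph{blocks} of $d$ vertices with the same neighbors in $U$.
The vertices with $d>\sqrt L$ are grouped arbitrarily into blocks of size $L^A/\eps$.
At most $\sqrt L\,(L^A+1)^{\sqrt L}+L^A/\eps=n^{o(1)}$ vertices are left over.
They send fewer than $|Y|$ edges to $U$, which we take as single edges too.

Fix a block, let $B$ be the graph formed by its edges to $U$, and put $N=|B|$.
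Then $d_0\le N<n$, and $N$ is at most twice the size of the block.
For both kinds of block, all but at most $\eps N$ vertices of $B$ have degree at least $N^{1/(3A)}$.

Apply Lemma~\ref{lem:dec} to write $B$ as a union of expanders $B_j$ of total order at most $(1+\eps)N$.
Call a vertex of $B_j$ \emph{poor} in $B_j$ if its degree there is less than $N^{1/(3A)}$.
A vertex that lies in only one $B_j$ keeps its degree, and the other vertices occur at most $2\eps N$ times in total.
So there are at most $3\eps N$ occurrences of poor vertices.
The graphs $B_j$ with more than $|B_j|/100$ poor vertices therefore have total order at most $300\eps N$.

Every other $B_j$ has order at least $N^{1/(3A)}$, which is large by the choice of $d_0$.
It is also $A$-robust.
Indeed, consider a closed set of $B_j$ of size at most $\lceil\log|B_j|\rceil^A$.
A vertex in one of its pockets has degree at most $(\log N)^{O(1)}$ in $B_j$, and so is poor.
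We apply~\eqref{eq:robust} to these graphs $B_j$.
We then apply the minimality of $G$ to the resulting subgraphs $B_j[Z]$ and to the remaining graphs $B_j$, obtaining
\[
s(B)\le 2C_1N+(1+\eps)C\Bigl(\frac{(1+\eps)N}{10}+300\eps N\Bigr)\le 2C_1N+\frac{CN}{7}.
\]

Summing over the blocks and adding the subgraphs found earlier, we isolate all edges that meet $Y$ with at most $O(|Y|)+2C|Y|/7\le C|Y|$ admissible subgraphs, as required.
\end{proof}

\section{Separating into balanced subdivisions\\ and into cycles}\label{sec:cor}

Let $H^{(\ell)}$ be the subdivision of $H$ whose branch paths all have length $\ell$.
It has $h\ell$ edges, so every class of such graphs is stretched.
It is bipartite exactly when $\ell$ is even or $H$ is bipartite.
Theorem~\ref{thm:main} therefore determines all sets $\cL$ for which $\{H^{(\ell)}:\ell\in\cL\}$ yields separating systems of linear size.
If $H$ is bipartite, they are the sets with bounded ratios.
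Otherwise they are the sets whose even elements have bounded ratios.
Theorem~\ref{thm:balanced} is the case in which $H=K_t$ and $\cL$ is the set of powers of two.

For Theorem~\ref{thm:cycles}, regard a cycle of length $\ell$ as a subdivision of $K_3$ whose branch paths have length at least $\lfloor\ell/3\rfloor$.
Every class of cycles is then stretched, and Theorem~\ref{thm:main} applies.
For example, one may require all cycle lengths to be powers of two, or perfect squares, or one more than a prime, but one may not require them to be factorials.

\section{Conclusion}

We have answered Question~\ref{q:main} for stretched classes of subdivisions, and it remains open in general.
Some condition on lengths is needed in Theorem~\ref{thm:main}.
Suppose that $H$ contains a cycle and that the members $F$ of $\cF$ have girth $o(\log e(F))$.
For every $d$ there are arbitrarily large graphs with average degree at least $d$ and logarithmic girth, and the large ones contain no member of $\cF$.
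It would be interesting to know whether branch paths of length polylogarithmic in $e(F)$ suffice.
Our constants are very large, and the method says nothing about their optimal values, even for paths.

The subdivisions in our systems share many edges, since each frame is used many times.
A recent preprint~\cite{OpenAI} proves the Erd\H{o}s--Gallai conjecture, that every graph can be \emph{decomposed} into $O(n)$ cycles and edges.
This suggests adding a fourth condition to Theorem~\ref{thm:main}.

\begin{conjecture}
If $\cF$ is a stretched class that satisfies~\ref{i:rat}, then the edge set of every graph on $n$ vertices can be partitioned into $O(n)$ admissible subgraphs.
\end{conjecture}

{\small
\begin{thebibliography}{99}

\bibitem{BCMP} J.~Balogh, B.~Csaba, R.~R. Martin, and A.~Pluh\'ar, \emph{On the path separation number of graphs}, Discrete Appl. Math. \textbf{213} (2016).

\bibitem{BBDNS} M.~Bonamy, F.~Botler, F.~Dross, T.~Naia, and J.~Skokan, \emph{Separating the edges of a graph by a linear number of paths}, Adv. Comb. (2023), Paper No.~6.

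\bibitem{BN} F.~Botler and T.~Naia, \emph{Separating the edges of a graph by cycles and by subdivisions of $K_4$}, J. Graph Theory (2025), arXiv:2407.02102.

\bibitem{BM} M.~Buci\'c and R.~Montgomery, \emph{Towards the Erd\H{o}s--Gallai cycle decomposition conjecture}, Adv. Math. \textbf{437} (2024).

\bibitem{CNY} D.~W. Cranston, J.~Noyman, and G.~Yu, \emph{Separating path systems of size at most $7.75n$}, arXiv:2610.07488 (2026).

\bibitem{FKKLN} V.~Falgas-Ravry, T.~Kittipassorn, D.~Kor\'andi, S.~Letzter, and B.~Narayanan, \emph{Separating path systems}, J. Comb. \textbf{5} (2014).

\bibitem{FV} F.~V. Fomin and Y.~Villanger, \emph{Treewidth computation and extremal combinatorics}, Combinatorica \textbf{32} (2012).

\bibitem{JP} L.~K. J{\o}rgensen and L.~Pyber, \emph{Covering a graph by topological complete subgraphs}, Graphs Combin. \textbf{6} (1990).

\bibitem{KS} J.~Koml\'os and E.~Szemer\'edi, \emph{Topological cliques in graphs II}, Combin. Probab. Comput. \textbf{5} (1996).

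\bibitem{KPSTT} G.~Kontogeorgiou, M.~Pavez-Sign\'e, M.~Stein, S~Taruni, and A.~Trujillo-Negrete, \emph{Separating edges by linearly many subdivisions}, arXiv:2506.14011 (2025).

\bibitem{Letzter} S.~Letzter, \emph{Separating path systems of almost linear size}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{LM} H.~Liu and R.~Montgomery, \emph{A solution to Erd\H{o}s and Hajnal's odd cycle problem}, J. Amer. Math. Soc. \textbf{36} (2023).

\bibitem{LXY} X.-C. Liu, B.~Xu, and X.~Yang, \emph{Strongly separating graph edges with $10n$ paths}, arXiv:2609.08994 (2026).

\bibitem{OpenAI} OpenAI, \emph{A linear cycle-and-edge decomposition of every graph}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{PRS} S.~Plotkin, S.~Rao, and W.~D. Smith, \emph{Shallow excluded minors and improved graph decompositions}, Proc. 5th ACM--SIAM Symposium on Discrete Algorithms (1994).

\bibitem{Pyber} L.~Pyber, \emph{An Erd\H{o}s--Gallai conjecture}, Combinatorica \textbf{5} (1985).

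\end{thebibliography}
}
\end{document}
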